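\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\oA}{\overline{A}}

\begin{document}

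\title[Varieties without factorial compactifications]
{Factorial varieties without factorial compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In characteristic zero, the singular points of a variety can be removed
without touching the smooth points \cite{H1}. Every smooth variety therefore
has a smooth compactification. A good deal of work has gone into deciding
which other kinds of points can be left untouched in the same way. We show
here that factorial points, $\IQ$-factorial points and topologically
nonsingular points cannot.

The general problem is the following.

\begin{question}\label{q:main}
Let $\mathcal P$ be a property of points of varieties. Given a variety $X$ and
a dense open subset $U$ on which $\mathcal P$ holds, is there a proper
birational morphism $X' \to X$, which is an isomorphism over $U$, such that
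$\mathcal P$ holds everywhere on $X'$? In particular, does $U$ have a
compactification on which $\mathcal P$ holds?
\end{question}

The answer is yes for simple normal crossings \cite{Sz, BM2}. It is yes for the
Cohen--Macaulay property, by a theorem of \v{C}esnavi\v{c}ius \cite{Ce} that
completes the work of Faltings and Kawasaki. For normal crossings the answer
is no, because of the pinch point \cite[\P8]{Ko}. That obstruction disappears
if $X'$ is allowed to be a Deligne--Mumford stack, as shown by Belotto da
Silva and Bierstone and by W{\l}odarczyk; see \cite{AT}, where Abramovich and
Temkin also give a general condition on $\mathcal P$ that guarantees a solution
by stacks. Koll\'ar has raised the question for rational singularities (see
\cite{Be}).

From now on, varieties are irreducible and defined over $\IC$. A
\emph{compactification} of $U$ is a complete variety containing $U$ as a dense
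open subset. A normal variety is \emph{factorial} if every Weil divisor is
Cartier (equivalently, its local rings are unique factorization domains), and
\emph{$\IQ$-factorial} if every Weil divisor has a positive multiple which is
Cartier. Both conditions are open \cite{BGS}.

For these two properties, Question \ref{q:main} has a positive answer in
dimension at most two, since $U$ then has isolated singularities. For
$\IQ$-factoriality, it has a positive answer in any dimension if $U$ is log
terminal. (Take a log resolution of $X$, give the exceptional divisors
coefficients slightly less than $1$, and pass to a minimal model over $X$
\cite{BCHM}. This model is small over $U$, hence an isomorphism over $U$.)
We know of no earlier result that decides the general case. The answer turns
out to be negative as soon as the dimension permits.

\begin{theorem}\label{thm:fact}
For every $n \geq 3$, there is a factorial Gorenstein quasi-projective variety
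of dimension $n$ that has no $\IQ$-factorial compactification.
\end{theorem}

For $n=3$, the example is the complement of a single point $p$ in a normal
projective threefold $X$, whose singular locus is a smooth rational curve $C$
through $p$. In fact, no proper birational morphism from a $\IQ$-factorial
variety to $X$ is an isomorphism over the generic point of $C$. Unlike the pinch
point, this obstruction persists for stacks (Remark \ref{rem:stack}).

A complex variety of dimension $n$ is a \emph{homology manifold} if its
integral local homology groups are everywhere those of $\IR^{2n}$. Our second
theorem answers Question \ref{q:main} both for homology manifolds and for
topological manifolds.

\begin{theorem}\label{thm:top}
For every $n \geq 3$, there is a normal quasi-projective variety of dimension
$n$ which is a topological manifold, but none of whose compactifications is a
homology manifold.
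\end{theorem}

\subsection{Reduction to a statement about fibres}
The fibre over the origin of the morphism $\IC^3 \to \IC^2$,
$(x,y,t) \mapsto (tx,ty)$, is the union of a plane and a line that meets it.
Theorem \ref{thm:fact} comes from a surface singularity over which fibres of
this kind are impossible.

\begin{theorem}\label{thm:fibre}
There is a factorial projective surface $S$, with a single singular point $a$,
such that for every morphism $f: W \to S$ from a $\IQ$-factorial variety, each
connected component of $f^{-1}(a)$ is equidimensional.
\end{theorem}

We obtain $X$ from $S \times \IP^1$ by blowing up over the point $(a,0)$, and $C$
is the strict transform of $\{a\}\times\IP^1$. The device of testing a
singularity by taking its product with a line, blowing up over a point and
following the line is due to Hironaka \cite{H2}; see \cite[Sect.\,6]{BM1}. The
fibre of $X \to S$ over $a$ contains $C$ and a divisor that meets $C$. As in
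Koll\'ar's argument for the pinch point, this configuration survives every
modification that leaves the generic point of $C$ alone.

\subsection{The role of the surface singularity}
The singularities that we use are constructed in Section 2. They have a partial
resolution whose exceptional curve is irreducible, and fails to be
$\IQ$-Cartier at two points $b_1, b_2$. The closest earlier result that we know
is Cutkosky's example of a complete normal surface singularity in which every
ideal primary to the maximal ideal has more than one Rees valuation \cite{Cu}.
The use of a divisor class of infinite order on a curve to obstruct the
existence of functions goes back to Zariski \cite{Z}.

To control all compactifications, we have to consider maps to the singularity
from spaces of any dimension, and not only blowings-up of the surface. We do
this in two steps (Section 3).
\smallskip

\noindent
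{\bf I.\ } Suppose that the divisorial part of the fibre is cut out by one
equation. At a point where it meets a component of codimension two, it has a
component lying over $b_1$ and another lying over $b_2$. This is proved by taking
a norm.
\smallskip

\noindent
{\bf II.\ } If the normal bundle of the exceptional curve is general, then the
divisorial components through such a point cannot all be $\IQ$-Cartier. This
is proved using an intersection pairing with values in a quotient of the Picard
group of the curve.
\smallskip

Theorem \ref{thm:fibre} uses both steps. Theorem \ref{thm:top} uses the first,
together with the integrality of intersection numbers on a homology manifold
(Section 5).

Factoriality is a property of Zariski local rings, and the analytic local rings
in Theorem \ref{thm:fact} are not all $\IQ$-factorial. Moreover, our proof of
Theorem \ref{thm:top} needs integer coefficients. So we leave the following open.

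\begin{question}
What is the answer to Question \ref{q:main} for analytically factorial points,
or for rational homology manifolds?
\end{question}

\section{Surface singularities}
In this section, we construct the two surfaces on which the examples are built.
Germs are complex-analytic, and are identified with small representatives.

\begin{definitions}\label{def:db}
Let $(\Sigma,o)$ be a normal surface singularity. Consider a resolution
$\tY \to \Sigma$ with exceptional set $B_1 \cup A \cup B_2$, where $A$ is a smooth
irreducible curve, $B_1, B_2$ are disjoint connected curves, and each $B_j$ meets
$A$ in a single point $P_j$. By Grauert's criterion \cite{G}, the resolution
factors as
$$
\tY \stackrel{\kappa}{\longrightarrow} Y \stackrel{\rho}{\longrightarrow} \Sigma,
$$
where $Y$ is normal and $\kappa$ contracts each $B_j$ to a point $b_j$. Set
$\oA := \kappa(A)$. We say that $\Sigma$, with this resolution, is a
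\emph{dumbbell} if $\oA$ is $\IQ$-Cartier at neither $b_1$ nor $b_2$.
\smallskip

We say that a dumbbell is \emph{strong} if the normal bundle
$N := \cO_{\tY}(A)|_A$ has infinite order in the group
$$
\Lambda := \Pic(A)/(\IZ P_1 + \IZ P_2).
$$
\end{definitions}

The germ of $\oA$ at $b_j$ is irreducible. So the condition defining a dumbbell
says that this germ is not the zero set of a holomorphic function.

\subsection{Construction by plumbing}
Consider a resolution of a normal surface singularity whose exceptional divisor
has simple normal crossings. The link is an integral homology sphere if and
only if this divisor is a tree of rational curves with unimodular intersection
matrix \cite{M}.

\begin{lemma}\label{lem:block}
The singularity $V := \{x^2+y^3+z^7=0\} \subset (\IC^3,0)$ contains an irreducible
curve germ $\Gamma$ which is not $\IQ$-Cartier.
\end{lemma}

\begin{proof}
Let $\tV \to V$ be a resolution with simple normal crossings exceptional divisor
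$B$. The link of $V$ is a Brieskorn homology sphere, so $H^1(\tV,\IZ)=0$. Since $V$
is not a rational singularity, $H^1(\tV,\cO) \neq 0$. By the exponential sequence,
there is a line bundle $L$, of degree zero on every component of $B$, no positive
power of which is trivial near $B$.

The bundle $L$ has a nonzero section near $B$, because its direct image is
coherent of rank one. If every curve germ in $V$ were $\IQ$-Cartier, then some
positive power of $L$ would be given near $B$ by a divisor supported in $B$. That
divisor would be zero, since the intersection matrix of $B$ is negative
definite. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:plumb}
\begin{enumerate}
\item There is a strong dumbbell.
\item There is a dumbbell whose link is an integral homology sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Gamma \subset V$ as in Lemma \ref{lem:block}. Choose the resolution $\tV$ so
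that the union of $B$ and the strict transform $\widetilde\Gamma$ has simple normal
crossings. Then $\widetilde\Gamma$ meets $B$ in one point $Q$. The intersection
matrix of $B$ is unimodular, so there is a divisor $\beta$ with integer
coefficients, supported in $B$, such that $\widetilde\Gamma + \beta$ is orthogonal
to every component of $B$. Set $\mu := \widetilde\Gamma\cdot\beta \in \IZ$.

Let $A$ be a smooth projective curve with distinct points $P_1, P_2$, and let $N$
be a line bundle on $A$ of degree $-2\mu-1$. We attach two copies of a
neighbourhood of $B$ to a neighbourhood of the zero section of $N$, as follows.
Choose coordinates $(u,v)$ on a unit bidisc in $\tV$ centred at $Q$, with
$B = \{u=0\}$ and $\widetilde\Gamma = \{v=0\}$. Choose coordinates $(u,v)$ on a unit
bidisc in the total space of $N$ centred at $P_j$, with $A = \{v=0\}$. Take
neighbourhoods of $B$ and $A$ that meet these bidiscs in $\{|u|<\epsilon\}$ and
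$\{|v|<\epsilon\}$, respectively, and glue them along $\{|u|,|v|<\epsilon\}$. Doing
this for $j=1,2$, we get a complex surface $\tY \supset B_1\cup A\cup B_2$. The
normal bundle of $A$ is $N$, and the germ of $(\tY,A)$ along $B_j$ is isomorphic to
the germ of $(\tV,\widetilde\Gamma)$ along $B$.

Let $\beta_j$ be the copy of $\beta$ in $B_j$. The divisor $A^* := A+\beta_1+\beta_2$
is orthogonal to all components of $B_1$ and $B_2$, and
$$
A^*\cdot A^* = A\cdot A^* = \deg N + 2\mu = -1.
$$
Hence the intersection matrix of $B_1\cup A\cup B_2$ is negative definite and
unimodular, and this curve contracts to a normal singularity $\Sigma$ \cite{G}.
The germ of $(Y,\oA)$ at $b_j$ is $(V,\Gamma)$, so $\Sigma$ is a dumbbell.

For (2), take $A = \IP^1$. For (1), take $A$ to be an elliptic curve. Only
countably many line bundles on $A$ have finite order in $\Lambda$, whereas
uncountably many have degree $-2\mu-1$.
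\end{proof}

\subsection{Algebraic models}
We use the following theorem of Parameswaran and van Straten \cite{PS}:
\emph{Every normal complex surface singularity is analytically isomorphic to a
point of a normal affine surface whose local ring has divisor class group
generated by the canonical class.}

\begin{corollary}\label{cor:S}
In each of the following two cases, there is a normal projective surface $S$,
smooth outside a point $a$, with the stated properties.
\begin{enumerate}
\item $S$ is factorial and Gorenstein, and there is a finite map of germs
$g: (S,a) \to (\Sigma,o)$, where $\Sigma$ is a strong dumbbell.
\item The link of $(S,a)$ is an integral homology sphere, and there is an
isomorphism of germs $g: (S,a) \to (\Sigma,o)$, where $\Sigma$ is a dumbbell.
\end{enumerate}
\end{corollary}

\begin{proof}
Given a point $a$ of a normal affine surface, we can compactify, normalize and
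resolve all singularities other than $a$. So (2) follows from Lemma
\ref{lem:plumb}(2) and \cite{PS}. For (1), it is enough, by \cite{PS}, to find a
normal Gorenstein surface germ which is finite over a given strong dumbbell
$\Sigma$.

This is the usual double cover. Let $\omega$ be the canonical module of $\Sigma$,
and let $\xi$ be a general linear combination of generators of
$\mathrm{Hom}(\omega\otimes\omega,\cO_\Sigma)$. By Sard's theorem, the divisor of $\xi$
on $\Sigma\setminus\{o\}$ is smooth and reduced (or empty). Using $\xi$ as
multiplication, we make $\cO_\Sigma\oplus\omega$ into an algebra. The corresponding
double cover of $\Sigma$ is Cohen--Macaulay, because $\omega$ is reflexive. Over
$\Sigma\setminus\{o\}$ it is smooth, and its canonical bundle is trivial by the
Hurwitz formula. It is therefore normal and Gorenstein, and we take its germ at
a point over $o$.
\end{proof}

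\section{Maps to a dumbbell}
Throughout this section, $\Sigma$ is a dumbbell, $W$ is a connected normal complex
space of dimension $n$, and $f: W \to \Sigma$ is a holomorphic map such that
$$
F := f^{-1}(o) \neq W.
$$
Since $o$ is the zero set of two functions, the irreducible components of $F$
have codimension $1$ or $2$. Let $D$ denote the union of those of codimension $1$.
By a component of $D$ we always mean a global irreducible component; it may have
several branches at a point.

We will use two standard facts.
\smallskip

\noindent
\emph{Slices.} Let $(H,x)$ be a reduced germ of pure dimension $n \geq 2$, and let
$K, K'$ be analytic subgerms of dimensions at most $n-2$ and $n-1$, respectively.
Then there is an irreducible surface germ $T \subset H$ at $x$ such that
$T\cap K \subset \{x\}$ and $T \not\subset K'$. (Take a component of the intersection
of $n-2$ general hyperplane sections through $x$.)
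\smallskip

\noindent
\emph{Norms.} A finite map from an irreducible surface germ $T$ to a normal surface
germ is surjective. The norm of a holomorphic function $t$ on $T$ is holomorphic,
and its zero set is the image of the zero set of $t$.

\subsection{The indeterminacy locus}
Let $G \subset W\times Y$ be the closure of the graph of $\rho^{-1}\circ f$ on
$W\setminus F$. This is an irreducible analytic set of dimension $n$. Write
$$
W \stackrel{\pi}{\longleftarrow} G \stackrel{q}{\longrightarrow} Y
$$
for the projections. The map $\pi$ is a proper modification of a normal space, so
it has connected fibres. If $x \in F$, then $q$ identifies $\pi^{-1}(x)$ with a
connected analytic subset of $\oA$; that is, with a point or with $\oA$. Set
$$
I := \{x \in W:\, \{x\}\times\oA \subset G\}, \qquad
K_j := \{x\in W:\, (x,b_j)\in G\}.
$$
The $K_j$ are analytic subsets of $F$, and $I = K_1\cap K_2$. Since
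$I\times\oA$ is a proper analytic subset of $G$, $\dim I \leq n-2$. Over
$W\setminus I$, $\pi$ is finite and hence an isomorphism. So $f$ lifts to a
holomorphic map
$$
h: W\setminus I \to Y,
$$
and $h^{-1}(b_j) = K_j\setminus I$.

\begin{lemma}\label{lem:codim2}
Every irreducible component of $F$ of codimension $2$ lies in $I$.
\end{lemma}

\begin{proof}
Since $I$ is closed, it is enough to show that $x \in I$ whenever
$\dim_x F = n-2$. Choose a slice $T \subset (W,x)$ with $T\cap F = \{x\}$. Then $f|_T$ is
finite, hence surjective as a map of germs. Any $y \in \oA$ is a limit of points
$y_k \in Y\setminus\oA$, and there are points $x_k \to x$ of $T$ with
$f(x_k) = \rho(y_k)$. Therefore $(x,y)\in G$.
\end{proof}

\subsection{Two divisors through a point of indeterminacy}

\begin{theorem}\label{thm:two}
Let $w \in D\cap I$. Suppose that, in a neighbourhood $W_0$ of $w$, $D$ is the zero
set of a holomorphic function $t$. Then, for $j=1,2$, there is a component $D_j$ of
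$D$ such that
$$
w \in D_j \subset K_j.
$$
In particular, at least two components of $D$ pass through $w$.
\end{theorem}

\begin{proof}
Fix $j$, and write $b = b_j$, $K = K_j$ and $\Phi := K\cap D\cap W_0$. Then $w\in\Phi$.
Let $\Phi_0$ be an irreducible component of $\Phi$ containing $w$.

Choose $\varphi\in\cO_{Y,b}$ whose zero set meets the germ of $\oA$ exactly in $b$.
Since $D \subset F$, $q$ maps the zero set of $t\circ\pi$ into $\oA$. Thus, near each of
its points, $\Phi\times\{b\}$ is defined in $G$ by the two equations
$t\circ\pi = \varphi\circ q = 0$. It follows that $\dim\Phi_0 \geq n-2$.

Suppose that $\dim\Phi_0 = n-2$. Choose $x \in \Phi_0$ lying on no other component of
$\Phi$. Then $\dim_x K = n-2$, because a branch of $K$ at $x$ of dimension $n-1$ would
lie in $F$, hence in $D$, and hence in $\Phi$. Since $q^{-1}(b) = K\times\{b\}$, there is
a slice $T$ of $G$ at $(x,b)$ for which
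$$
q|_T: T \to (Y,b)
$$
is finite. The norm of $(t\circ\pi)|_T$ vanishes at $b$, and its zero set lies in
$\oA$. This zero set is a curve, so it is the germ of $\oA$ at $b$. This contradicts
the definition of a dumbbell.

Therefore $\dim\Phi_0 = n-1$. Let $D_j$ be the component of $D$ containing $\Phi_0$.
The analytic set $K$ contains a nonempty open subset of $D_j$, so it contains $D_j$.
Finally, $D_1 \neq D_2$ because $K_1\cap K_2 = I$ has codimension at least $2$.
\end{proof}

\subsection{The obstruction to being $\IQ$-Cartier}

\begin{theorem}\label{thm:notQ}
Suppose that the dumbbell $\Sigma$ is strong. If $w \in D\cap I$, then some component
of $D$ is not $\IQ$-Cartier at $w$.
\end{theorem}

\begin{proof}
Assume that every component of $D$ is $\IQ$-Cartier at $w$. Then Theorem
\ref{thm:two} applies, and gives components $D_1, D_2$.
\medskip

\noindent
{\bf Step 1. Two functions.} Set $W^\circ := W\setminus(K_1\cup K_2)$. Then $h$ maps
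$W^\circ$ into $Y\setminus\{b_1,b_2\}$, which we identify with
$\tY\setminus(B_1\cup B_2)$. The Cartier divisor $h^*A$ on $W^\circ$ is supported in
$D$. The intersection of a component of $D$ with $W^\circ$ is irreducible or empty,
since $W^\circ$ is the complement of an analytic set. Hence $h^*A$ is the
restriction of a linear combination of components of $D$, with nonnegative integer
coefficients. By our assumption, there are an integer $e>0$ and holomorphic
functions $s,\tau$ on a neighbourhood $W_0$ of $w$, with zero sets in $D$, such that
\begin{equation}\label{eq:st}
\dv(s) = e\,h^*A \ \text{ on } W_0\cap W^\circ, \qquad \{\tau = 0\} = D_1\cap W_0.
\end{equation}
In particular, $\tau(w)=0$, and $\tau$ has no zero in $W_0\cap W^\circ$.
\medskip

\noindent
{\bf Step 2. Restriction to a surface.} Choose a slice $T \subset (W,w)$ with
$T\cap I = \{w\}$ and $T\not\subset F$. Choose a resolution $\nu:\tT\to T$ such that
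$f\circ\nu$ lifts to a holomorphic map
$$
\psi: \tT\to\tY,
$$
and $E := \nu^{-1}(w)$ is a curve with smooth components $E_\alpha$. We work with the
germ of $\tT$ along $E$. The curve $E$ is connected, because $T$ is irreducible, and
$\psi(E)\subset B_1\cup A\cup B_2$. Outside $E$, $\nu$ avoids $I$ and
$\kappa\circ\psi = h\circ\nu$. So a point $z\notin E$ satisfies $\nu(z)\in W^\circ$ if
and only if $\psi(z)\notin B_1\cup B_2$. By \eqref{eq:st}, we can therefore write
\begin{equation}\label{eq:div}
\dv(\tau\circ\nu) = Z + R, \qquad e\,\psi^*A - \dv(s\circ\nu) = Z' + R',
\end{equation}
where $Z, Z'$ are supported in $E$, while the components of $R, R'$ are not contained
in $E$ and are mapped by $\psi$ into $B_1\cup B_2$. Since $\tau(w)=0$,
$$
Z = \sum_\alpha m_\alpha E_\alpha, \quad \text{where every } m_\alpha>0.
$$

Let $d_\alpha$ be the degree of $\psi: E_\alpha\to A$ if $\psi(E_\alpha)=A$, and set
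$d_\alpha := 0$ otherwise. We claim that some $d_\alpha$ is positive. Each $D_j$ is the
zero set of a function near $w$, so $T\cap D_j$ is a curve through $w$. Its strict
transform meets $E$, and is mapped by $\psi$ into $B_j$. Thus the connected set
$\psi(E)$ meets both $B_1$ and $B_2$. It cannot lie in the union of $B_1\cup B_2$ and a
finite set, and the claim follows. Consequently,
\begin{equation}\label{eq:pos}
m := \sum_\alpha m_\alpha d_\alpha > 0.
\end{equation}

\noindent
{\bf Step 3. A pairing with values in $\Lambda$.} Let $r: B_1\cup A\cup B_2\to A$ be the
map that is the identity on $A$ and sends $B_j$ to $P_j$. Each
$r_\alpha := r\circ\psi|_{E_\alpha}$ is a morphism of smooth projective curves, perhaps
constant. It induces a push-forward of divisor classes
$r_{\alpha*}: \Pic(E_\alpha)\to\Pic(A)$. For a divisor $M$ on $\tT$, define
$$
\langle M, E_\alpha\rangle := \text{class of } r_{\alpha*}\big(\cO(M)|_{E_\alpha}\big)
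\text{ in } \Lambda,
$$
and extend this linearly to second arguments supported in $E$. If $M$ is an
irreducible curve other than $E_\alpha$, then
\begin{equation}\label{eq:loc}
\langle M, E_\alpha\rangle = \sum_{z\in M\cap E_\alpha}(M\cdot E_\alpha)_z\,[\,r(\psi(z))\,].
\end{equation}
The pairing has the following properties.
\begin{enumerate}
\item $\langle M,E_\alpha\rangle = 0$ if $M$ is principal.
\item $\langle R,E_\alpha\rangle = \langle R',E_\alpha\rangle = 0$.
\item $\langle E_{\alpha'},E_\alpha\rangle = \langle E_\alpha,E_{\alpha'}\rangle$.
\item $\langle\psi^*A,E_\alpha\rangle = d_\alpha[N]$.
\end{enumerate}
Property (1) is clear. Properties (2) and (3) follow from \eqref{eq:loc}, since
$[P_1]=[P_2]=0$ in $\Lambda$. If $\psi(E_\alpha)=A$, then (4) is the projection formula.
If $\psi(E_\alpha)$ is a point, then $\psi^*\cO(A)$ is trivial on $E_\alpha$. In the
remaining case, $\psi(E_\alpha)\subset B_j$, and the push-forward is a multiple of $P_j$.

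Using these properties and \eqref{eq:div}, we get
$$
em\,[N] = \langle e\,\psi^*A, Z\rangle = \langle Z',Z\rangle = \langle Z,Z'\rangle
= \langle \dv(\tau\circ\nu) - R,\, Z'\rangle = 0.
$$
By \eqref{eq:pos}, $N$ has finite order in $\Lambda$, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibre}]
Take $S$ and $g$ from Corollary \ref{cor:S}(1). Let $S_0$ be a Euclidean
neighbourhood of $a$ on which $g$ is defined and $g^{-1}(o)=\{a\}$. We can assume that
$f: W\to S$ is not constant. Suppose that a connected component of $f^{-1}(a)$ is not
equidimensional. Then it contains a point $w$ lying both on an irreducible component
of codimension $1$ and on one of codimension $2$.

Consider $g\circ f$ on the connected component of $f^{-1}(S_0)$ containing $w$. By
Lemma \ref{lem:codim2}, $w\in D\cap I$. The analytic irreducible components of the
algebraic set $f^{-1}(a)$ are algebraic, so all components of $D$ are $\IQ$-Cartier.
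This contradicts Theorem \ref{thm:notQ}.

The point $a$ is indeed singular. Otherwise, the blowing-up of $(a,0)$ in
$S\times\IP^1$ would be a smooth variety violating what we have just proved.
\end{proof}

\section{Compactifications}
In this section, we construct the varieties of Theorems \ref{thm:fact} and
\ref{thm:top}, and prove the first of these theorems. Let $S$ be either of the
surfaces of Corollary \ref{cor:S}, and let $t$ denote the affine coordinate of $\IP^1$.

\subsection{The threefold}

\begin{lemma}\label{lem:X}
There are a normal projective threefold $X$ and a birational morphism
$X\to S\times\IP^1$, which is an isomorphism over the complement of $(a,0)$, with the
following properties. Let $C\cong\IP^1$ be the strict transform of $\{a\}\times\IP^1$,
and let $p$ be the point of $C$ where $t=0$. Then:
\begin{enumerate}
\item $X\setminus C$ is smooth.
\item In a Zariski neighbourhood of $p$, the divisor $\{t=0\}$ is mapped to $a \in S$.
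\end{enumerate}
\end{lemma}

\begin{proof}
Let $J\subset\cO_S$ be an ideal with zero set $\{a\}$ whose blowing-up is smooth. Blow up
the ideal $(J,t)$ of $S\times\IP^1$. Over an affine neighbourhood $\Spec \cO$ of $a$, the
$t$-chart is $\Spec \cO[t,J/t]$. In this chart, the equations $J/t=0$ define
$\Spec\,(\cO/J)[t]$, whose support is the strict transform of $\{a\}\times\IC$. The
complement of this line is covered by the open sets
$$
\{x/t\neq0\} = \Spec \cO[J/x][(x/t)^{\pm1}], \qquad 0 \neq x\in J.
$$
Each is the product of $\IC^*$ and a chart of the blowing-up of $J$, so it is smooth.
Moreover, $J = t\cdot(J/t)$ vanishes wherever $t$ does.

Let $X_1$ be the normalization of the blowing-up of $(J,t)$. By the preceding
calculation, (2) holds on $X_1$, and the strict transform $C$ has a neighbourhood which
is smooth outside $C$. Thus $\Sing X_1\setminus C$ is closed in $X_1$. We get $X$ by
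resolving the singularities of $X_1\setminus C$, using blowings-up with centres over this
closed set \cite{H1}, \cite[Thm.\,1.1]{BM1}.
\end{proof}

For $n\geq3$, set
\begin{equation}\label{eq:U}
U := (X\setminus\{p\})\times\IP^{n-3}.
\end{equation}
Every singular point of $U$ has a Zariski neighbourhood isomorphic to an open subset of
$S\times\IC^{n-2}$.

\subsection{Persistence of the fibre}

\begin{lemma}\label{lem:extend}
If $W$ is a normal compactification of $U$, then the projection $U\to X\setminus\{p\}$
extends to a morphism $\sigma: W\to X$, and $\sigma^{-1}(X\setminus\{p\}) = U$.
\end{lemma}

\begin{proof}
Let $W'\subset W\times X$ be the closure of the graph of the projection. The graph is closed
in $U\times X$. It is also closed in $W\times(X\setminus\{p\})$, because $U$ is proper over
$X\setminus\{p\}$. So every other point of $W'$ lies in $(W\setminus U)\times\{p\}$. The proper
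birational morphism $W'\to W$ is therefore bijective, and it is an isomorphism by Zariski's
main theorem.
\end{proof}

\begin{lemma}\label{lem:persist}
Let $\sigma: W\to X$ be a proper morphism from a normal variety. Suppose that, over some
Zariski open subset of $X$ meeting $C$, $\sigma$ is the projection from a product with
$\IP^{n-3}$. Let $F\subset W$ be the inverse image of $a\in S$, and let $D$ be the union of
its components of codimension $1$. Then there is a point $w\in\sigma^{-1}(p)$ such that:
\begin{enumerate}
\item Near $w$, $D=\{t=0\}$. In particular, $w \in D$.
\item The point $w$ lies on an irreducible component of $F$ of codimension $2$.
\item There is a smooth curve $C'\subset W$ through $w$, on which $t$ has a simple zero at $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a Zariski neighbourhood $X_0$ of $p$ on which $t$ is regular and Lemma \ref{lem:X}(2)
holds. Shrink $X_0$ so that $C_0 := (C\cap X_0)\setminus\{p\}$ lies in the given open set. In
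$\sigma^{-1}(X_0)$,
$$
F = \{t=0\}\ \sqcup\ (C_0\times\IP^{n-3}).
$$
The first set on the right has pure codimension $1$, and the closure of the second is a
component of $F$ of codimension $2$. Let $C'$ be the closure in $W$ of $C_0\times\{\lambda\}$,
for some $\lambda\in\IP^{n-3}$. Then $C'\to C$ is proper and birational, so it is an
isomorphism. The point $w$ of $C'$ over $p$ has the three properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fact}]
Take $S$ from Corollary \ref{cor:S}(1); this is the surface of Theorem \ref{thm:fibre}. By
Gauss's lemma, $S\times\IC^{n-2}$ is factorial. So the variety $U$ of \eqref{eq:U} is
factorial and Gorenstein. Let $W$ be a normal compactification of $U$. By Lemmas
\ref{lem:extend} and \ref{lem:persist}, there is a morphism $W\to S$ whose fibre over $a$ has
irreducible components of codimensions $1$ and $2$ with a common point. By Theorem
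\ref{thm:fibre}, $W$ is not $\IQ$-factorial.
\end{proof}

With $n=3$, Lemma \ref{lem:persist} also applies to any proper birational morphism from a
normal variety to $X$ which is an isomorphism over the generic point of $C$. This gives the
statement following Theorem \ref{thm:fact}.

\begin{remark}\label{rem:stack}
The proof applies without change if $W$ is a normal proper algebraic space, since Section 3
concerns complex spaces, and Zariski's main theorem holds for algebraic spaces. It follows
that $U$ is not a dense open substack of a normal proper Deligne--Mumford stack on which
every Weil divisor is $\IQ$-Cartier. Indeed, a multiple of any Cartier divisor on such a
stack descends to the coarse moduli space, so the latter would be $\IQ$-factorial.
\end{remark}

\section{Homology manifolds}
It remains to prove Theorem \ref{thm:top}. A variety $W$ of dimension $n$ which is a homology
manifold is oriented by its fundamental class, and satisfies Poincar\'e duality with integer
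coefficients \cite[Ch.\,V, \S9]{Br}. Thus, if $H\subsetneq W$ is Zariski closed, the cohomology
with supports $H^2_H(W,\IZ)$ is isomorphic to the Borel--Moore homology of $H$ in degree $2n-2$.
The latter is the free abelian group on the $(n-1)$-dimensional components of $H$. These
isomorphisms are compatible with enlarging $H$ and with restriction to open subsets. In
particular, each prime divisor $H$ has a class $[H]\in H^2_H(W,\IZ)$, whether or not it is Cartier.

\begin{lemma}\label{lem:hom}
Let $W$ be a normal variety which is a homology manifold, and let $t$ be a regular function on
$W$. Suppose that $C'\subset W$ is a smooth curve on which $t$ has a simple zero at a point $w$.
Then only one irreducible component of $\{t=0\}$ contains $w$.
\end{lemma}

\begin{proof}
After shrinking $W$, we can assume that all components $H_1,\ldots,H_k$ of $H := \{t=0\}$ contain
$w$, that $C'$ is irreducible and that $C'\cap H=\{w\}$. Write $\dv(t)=\sum c_iH_i$, where each
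$c_i\geq1$. If $\theta$ is the orientation class in $H^2_{\{0\}}(\IC,\IZ)$, then
$$
t^*\theta = \sum_i c_i[H_i] \quad\text{in } H^2_H(W,\IZ),
$$
as we see by restricting to the smooth locus of $W$. Restriction to $C'$ gives
\begin{equation}\label{eq:one}
1 = \sum_i c_i\ell_i, \quad\text{where } \ell_i := [H_i]|_{C'}\in H^2_{\{w\}}(C',\IZ)=\IZ.
\end{equation}
It is enough to show that every $\ell_i$ is positive.

Let $\eta:\tW\to W$ be a resolution of singularities. By duality on $\tW$, $\eta^*[H_i]$ is the
class of a divisor $M_i$ supported in $\eta^{-1}(H_i)$, and $\eta_*M_i=H_i$. The first Chern class
of $M_i$ is pulled back from $W$, so $M_i$ has degree zero on every curve contracted by $\eta$.
By the negativity lemma \cite[Lemma 3.39]{KM}, a divisor with this property and with effective
push-forward is effective, and its support contains every fibre that it meets. Hence $M_i$ is
effective and its support contains $\eta^{-1}(w)$.

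Choose an irreducible closed curve in $\tW$ mapping onto $C'$. Let $\widetilde C$ be its
normalization, and let $z\in\widetilde C$ be a point over $w$, with ramification index $d$. The
pull-back of $M_i$ to $\widetilde C$ is an effective divisor containing $z$, and its multiplicity
at $z$ is $d\ell_i$. So $\ell_i>0$, and $k=1$ by \eqref{eq:one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Take $S$ from Corollary \ref{cor:S}(2), and define $U$ by \eqref{eq:U}. Near a singular point, $U$
is homeomorphic to $cL\times\IR^{2n-4}$, where $cL$ is the open cone over the link $L$ of $(S,a)$.
Since $L$ is an integral homology $3$-sphere, its double suspension is homeomorphic to the
$5$-sphere, by the theorem of Cannon and Edwards \cite{Ca}. The double suspension contains
$cL\times\IR$ as an open subset. Hence $U$ is a topological manifold.

Suppose that a compactification $W$ of $U$ is a homology manifold. The number of analytic branches
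of $W$ at a point is the rank of the local homology in degree $2n$, which is $1$. So the
normalization of $W$ is a homeomorphism, and we can assume that $W$ is normal.

Let $w\in W$ be the point given by Lemmas \ref{lem:extend} and \ref{lem:persist}. The germ $(S,a)$
is a dumbbell, so Section 3 applies to the connected component containing $w$ of the inverse image
of a small neighbourhood of $a$. By Lemma \ref{lem:persist}(1),\,(2) and Lemma \ref{lem:codim2},
$w\in D\cap I$, and $D=\{t=0\}$ near $w$. By Theorem \ref{thm:two}, at least two irreducible
components of the algebraic set $\{t=0\}$ contain $w$. By Lemma \ref{lem:persist}(3) and Lemma
\ref{lem:hom}, only one does. This contradiction completes the proof.
\end{proof}

\end{document}
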